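\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{The Milnor fibre of a quasi-ordinary singularity
\footnotetext{2020 {\it Mathematics Subject Classification:} Primary 32S55; Secondary 32S25, 32S40.\\
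Key words and phrases: quasi-ordinary polynomial, Milnor fibre, monodromy, Kuo-Lu tree, Eggers tree.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the homotopy type of the Milnor fibre of an arbitrary quasi-ordinary hypersurface singularity from its Eggers tree, and we compute the Betti numbers and the Jordan form of the monodromy in every degree. For an irreducible germ the integral homology is free and is given by a closed formula in the characteristic exponents, the monodromy has finite order on it, and the suspension of the fibre is a bouquet of spheres. This extends to all dimensions theorems of L\^e, A'Campo and Eisenbud-Neumann on plane curves. In contrast with curves, the fibre of an irreducible germ need not be a bouquet, and the homology of the fibre of a reducible germ may have torsion.
\end{abstract}

\section{Introduction}

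In \cite{Milnor} Milnor proved that the fibre of an isolated hypersurface singularity is a bouquet of spheres. For plane curves the whole fibration can be read from the Puiseux expansions. L\^e \cite{Le} showed that the homological monodromy of a branch has finite order. A'Campo \cite{ACampo} described the fibre of a branch inductively and showed that finiteness fails for reducible curves. Eisenbud and Neumann \cite{EN} obtained the Jordan form of the monodromy of any curve from its splice diagram.

Quasi-ordinary hypersurfaces have Puiseux expansions in any dimension, and their characteristic exponents govern their embedded topological type (Lipman \cite{Lipman}, Gau \cite{Gau}). Merle's decomposition of the polar curve \cite{Merle} was extended to them by Garc\'{\i}a Barroso and Gonz\'alez P\'erez \cite{GB-GP}, and to polars of every order by Garc\'{\i}a Barroso and Gwo\'zdziewicz \cite{GB-G}. For curves, the polar data give the rank of the homology of the Milnor fibre. In higher dimension the singularities are usually not isolated, the fibre has homology in several degrees, and much less is known. The zeta function of the monodromy was found by McEwan and N\'emethi \cite{MN} and by Gonz\'alez P\'erez, McEwan and N\'emethi \cite{GMN}. The motivic Milnor fibre and the spectrum of an irreducible germ were found by Gonz\'alez P\'erez and Gonz\'alez Villa \cite{GP-GV}. These invariants record only alternating sums over the degrees. For irreducible surfaces, Kennedy and McEwan studied the transversal Milnor fibres \cite{KM1}, computed the Betti numbers of the boundary of the Milnor fibre, and indicated how they expect the fibre itself to be assembled \cite{KM2}. To our knowledge, the individual homology groups of the fibre were known only in special cases, such as binomials, where the join theorem \cite{Oka} applies.

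\medskip
\noindent We treat all quasi-ordinary singularities, in all dimensions. We give an explicit model of the Milnor fibration up to homotopy (Theorem \ref{model}) and deduce the Jordan form of the monodromy on each cohomology group (Theorems \ref{one} and \ref{main}). For an irreducible germ with $s$ characteristic exponents we prove that the Milnor fibre $F$ has free integral homology, that the monodromy has finite order on it, and that
\[
\sum_k b_k(F)\,t^k=1+t\sum_{j=1}^s e_j(n_j-1)\bigl(a_j(1+t)^{d_j-1}-1\bigr)
\]
(Theorems \ref{finite} and \ref{bouquet}). Here $n_j$ and $e_j$ are the usual characteristic integers, $d_j$ is the number of variables in the $j$th characteristic monomial, and $a_j$ is a lattice length that also occurs in \cite{GP-GV}. The suspension of $F$ is a bouquet of spheres, and so is $F$ when it is simply connected. Our results are homotopical: we do not determine the diffeomorphism type of $F$ or its mixed Hodge structure. For some eigenvalues of reducible germs the answer involves the dimension of the solution space of an explicit linear system.

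\medskip
\noindent The method is to cut the complement of the hypersurface into zones, one for each bar of the Kuo-Lu tree. For curves these are essentially the horns of Kuo and Lu \cite{KL} and the splice components of \cite{EN}. Related decompositions underlie the toric resolution of \cite{GP} and the recursions of \cite{KM1,KM2}. In higher dimension the zones involve different sets of variables, so they are glued by projections of tori. The homology is then controlled by linear equations in exterior algebras.

\medskip
\noindent Section \ref{s-trees} fixes the notation for trees. In Section \ref{s-model} we build the model from blocks, and in Section \ref{s-blocks} we compute the cohomology of one block. Section \ref{s-monodromy} contains the formulas for an arbitrary germ and an example with torsion. Section \ref{s-irreducible} deals with irreducible germs and ends with a Milnor fibre whose fundamental group is a closed surface group.

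\section{Kuo-Lu tree and Eggers tree}
\label{s-trees}

Throughout, $f\in\bC\{x\}[y]$, where $x=(x_1,\dots,x_d)$, is a Weierstrass polynomial of degree $n\geq2$ which is {\em quasi-ordinary}, that is, whose discriminant is a monomial times a unit. By the Jung-Abhyankar theorem \cite{Abhyankar} there is an integer $N$ such that, after the substitution $x_i=u_i^N$, the roots of $f$ are convergent power series in $u$. They vanish at the origin. For $v\in\frac1N\bZ^d$ we write $x^v=u^{Nv}$, and $o(1)$ stands for a convergent series in $u$ without constant term. The difference of two distinct roots $\alpha,\alpha'$ is $x^{O(\alpha,\alpha')}$ times a unit. We order $\bQ^d$ coordinatewise.

We recall the Kuo-Lu tree from \cite[Sections 3 and 4]{GB-G}. Its vertices, called {\em bars}, are sets of roots, and the lowest bar $B_0$ contains all of them. Bars with one element are {\em leaves} and the others are {\em inner}. The contacts $O(\alpha,\alpha')$ between the elements of an inner bar $B$ have a least element $h(B)\neq0$, the {\em height} of $B$. Let $\lambda_B$ be the sum of those terms of a root $\alpha\in B$ whose exponent is not $\geq h(B)$. It does not depend on $\alpha$, and
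\[
\alpha=\lambda_B+x^{h(B)}(c_\alpha+o(1)).
\]
The set $C_B=\{c_\alpha:\alpha\in B\}$ has at least two elements. For $c\in C_B$ the roots of $B$ with $c_\alpha=c$ form a bar $B'$, the {\em postbar} of $B$ supported at $c$, and we write $B\perp_cB'$. If $B'$ is inner then $h(B')>h(B)$. Putting $\lambda_{\{\alpha\}}=\alpha$ for leaves, we have
\begin{equation}\label{centres}
\lambda_{B'}=\lambda_B+x^{h(B)}(c+o(1))\qquad\text{for }B\perp_cB'.
\end{equation}

Let $m(B)$ be the number of roots in $B$ and let $r(B)=\sum_{\alpha\notin B}O(\alpha,\alpha')$, where $\alpha'$ is any element of $B$. For an inner bar put
\[
q(B)=r(B)+m(B)h(B),\qquad F_B(z)=\prod_{\alpha\in B}(z-c_\alpha).
\]
Counting the roots of $B$ outside a postbar $B'$ gives
\begin{equation}\label{qr}
q(B)=r(B')+m(B')h(B)\qquad\text{for }B\perp B'.
\end{equation}
Expanding $f=\prod(y-\alpha)$ we get, for some constant $\kappa_B\neq0$,
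\begin{equation}\label{initial}
x^{-q(B)}f(x,\lambda_B+zx^{h(B)})\longrightarrow\kappa_BF_B(z)\quad\text{as }u\to0,
\end{equation}
uniformly for bounded $z$. Let $I_B\subset\{1,\dots,d\}$ be the set of nonzero coordinates of $h(B)$ and let $d_B\geq1$ be its cardinality. These sets increase along the branches of the tree. Hence $I_B$ is also the set of nonzero coordinates of $q(B)$, and $r(B')\in\bQ^{I_B}$ for $B\perp B'$.

The group $G=\mu_N^d$ acts on $u$ and permutes the roots and the bars. Bars in the same orbit are {\em conjugate}, and the quotient tree is the {\em Eggers tree} of $f$ (see \cite[Section 8]{GB-G}). Let $G_B$ be the stabilizer of $B$ and let $M_B\subset\frac1N\bZ^d$ be the lattice of exponents of the $G_B$-invariant monomials. Thus $M_{B_0}=\bZ^d$. For an inner bar put
\[
M_B^+=M_B+\bZ h(B),\qquad n(B)=[M_B^+:M_B].
\]

\begin{Lemma}\label{lattices}
Let $B$ be an inner bar and $B\perp_cB'$.
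\begin{enumerate}
\item The set $C_B$ is stable under multiplication by $\mu_{n(B)}$, and its orbits correspond to the conjugacy classes of postbars of $B$.
\item $M_{B'}=M_B$ if $c=0$, and $M_{B'}=M_B^+$ if $c\neq0$.
\item $r(B)\in M_B$, $r(B')\in M_{B'}$ and $q(B)\in M_B^+$. If $0\notin C_B$ then $q(B)\in M_B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The group $G_B$ fixes $\lambda_B$ and acts on $x^{h(B)}$ by a character with image $\mu_{n(B)}$. It acts on $C_B$ through this character, and $G_{B'}$ is the stabilizer of $c$. This gives the first two statements. For any bar $A$ the product $\prod_{\alpha\notin A}(\lambda_A-\alpha)$ is $G_A$-invariant and equals $x^{r(A)}$ times a unit, so $r(A)\in M_A$. Finally, if $0\notin C_B$ then $n(B)$ divides $m(B)$.
\end{proof}

\noindent We denote by $k(B)$ the number of orbits in $C_B\setminus\{0\}$ and by $\nu(B)$ the number of orbits in $C_B$. For a vector $v$ of a lattice $M$, let $\dv(v,M)$ be the greatest common divisor of its coordinates in a basis of $M$. Put
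\[
\delta(B)=\gcd\bigl(m(B),\dv(r(B),M_B)\bigr),\qquad D(B)=\dv(q(B),M_B^+),
\]
the latter for inner bars only. We have $\delta(B_0)=n$, and $\delta=1$ on leaves. By the definition of $q(B)$ and by \eqref{qr},
\begin{equation}\label{divides}
\delta(B)\text{ and }\delta(B')\text{ divide }D(B)\qquad\text{for }B\perp B'.
\end{equation}
All these numbers are determined by the Eggers tree, once its heights are given and the postbars supported at $0$ are marked.

We denote by $B^-$ the bar of which $B$ is a postbar. Working upwards from $B_0$, we choose a set $\cB$ of representatives of the conjugacy classes of inner bars such that $B^-\in\cB$ for every $B\in\cB\setminus\{B_0\}$. We also introduce a formal vertex $o=B_0^-$, with $I_o=\emptyset$ and $d_o=0$.

\section{A model of the complement}
\label{s-model}

Let $U$ be the complement of $f=0$ in a small ball centered at the origin. By the fibration theorem \cite{Milnor}, the infinite cyclic covering of $U$ defined by $f:U\to\bC^*$ is homotopy equivalent to the Milnor fibre $F$, and a generator of the deck group induces the monodromy. So it suffices to describe $U$ together with the class of $f$ in $H^1(U,\bZ)$.

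For a lattice $M\subset\bQ^d$ and a set of indices $I$, consider the compact torus $T(M,I)=\Hom(M\cap\bQ^I,S^1)$. We denote its points by $x$ and its characters by $x^v$. For an inner bar put $T_B=T(M_B,I_B)$ and $T_B^+=T(M_B^+,I_B)$. By Lemma \ref{lattices} the expression
\[
\phi_B(x,w)=x^{r(B)}\prod_{\alpha\in B}\bigl(w-c_\alpha x^{h(B)}\bigr)
\]
is a well-defined function on $T_B\times\bC$. The {\em block} of $B$ is
\[
V_B=\{(x,w)\in T_B\times\bC:\phi_B(x,w)\neq0\}.
\]
The substitution $w=zx^{h(B)}$ gives
\begin{equation}\label{product}
V_B=\bigl(T_B^+\times(\bC\setminus C_B)\bigr)/\mu_{n(B)},\qquad\phi_B=x^{q(B)}F_B(z).
\end{equation}
Here $\mu_{n(B)}=\ker(T_B^+\to T_B)$ acts by translations on the first factor and by rotations on the second.

Fix $\rho,R>0$ such that, for every inner bar $B$, the closed discs of radius $\rho$ centered at the points of $C_B$ are disjoint and lie in $|z|<R$. The {\em ends} of $V_B$ are the following tori, where $\omega$ is the coordinate on $S^1$:
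\begin{itemize}
\item the lower end $S_B=T_B\times S^1$, embedded by $w=R\omega$, which we associate with the bar $B$;
\item for $B\perp_cB'$, the upper end $S_{B,B'}=T(M_{B'},I_B)\times S^1$, embedded by $w=cx^{h(B)}+\rho\omega$, which we associate with $B'$.
\end{itemize}
Conjugate postbars give the same end. On the end associated with a bar $A$, the function $\phi_B$ is homotopic to $x^{r(A)}\omega^{m(A)}$. We also put $V_o=S_{o,B_0}=S^1$ and $\phi_o=\omega^n$. For $B\in\cB$, forgetting the variables outside $I_{B^-}$ defines a projection $S_B\to S_{B^-,B}$.

\begin{Definition}
The space $\cU$ is obtained from the disjoint union of $V_o$ and the blocks $V_B$, $B\in\cB$, by attaching one cylinder $S_B\times[0,1]$ for each $B\in\cB$. One side of the cylinder is attached by the inclusion $S_B\subset V_B$ and the other by the projection $S_B\to S_{B^-,B}\subset V_{B^-}$.
\end{Definition}

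\noindent The blocks and the cylinders are connected and are glued along a tree. Hence there is a unique class $\theta\in H^1(\cU,\bZ)$ whose restrictions to $V_o$ and $V_B$ are the classes of $\phi_o$ and $\phi_B$. Moving the orbits in $C_B\setminus\{0\}$ by a $\mu_{n(B)}$-equivariant isotopy does not change the homotopy type of $(\cU,\theta)$, which therefore depends only on the marked Eggers tree.

\begin{Theorem}\label{model}
There is a homotopy equivalence between $U$ and $\cU$ under which the class of $f$ corresponds to $\theta$. Consequently the Milnor fibre of $f$ is homotopy equivalent to the infinite cyclic covering of $\cU$ defined by $\theta$, and the monodromy corresponds to a generator of the deck group.
\end{Theorem}

\begin{proof}
Let $\Omega$ be the set of points $(u,y)$ with $|u_i|<\varepsilon$ for all $i$ and $|y-\lambda_{B_0}|^2<\varepsilon$. The series $\lambda_{B_0}$ is $G$-invariant, so the sets $\Omega/G$ are neighborhoods of the origin in $\bC^{d+1}$. They are the sublevel sets of a continuous subanalytic function. By the triviality theorem \cite[Chapter 9]{vdD}, the inclusions between the complements of $f=0$ in them are homotopy equivalences for small $\varepsilon$. The same holds for balls, and the two families are cofinal. So we may take $U=(\Omega\setminus f^{-1}(0))/G$.

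\smallskip\noindent{\em An open cover.} For every bar put
\[
K_B=\{(u,y)\in\Omega:|y-\lambda_B|\leq R\,|x^{h(B)}|\},
\]
where $x^{h(B)}$ is read as $0$ for a leaf. For small $\varepsilon$ we have $2R|x^{h(B_0)}|<\sqrt\varepsilon$, and by \eqref{centres}
\begin{equation}\label{nested}
|y-\lambda_{B'}|\leq2R\,|x^{h(B')}|\quad\Longrightarrow\quad
|y-\lambda_B-cx^{h(B)}|\leq\frac{\rho}{2}\,|x^{h(B)}|
\end{equation}
whenever $B\perp_cB'$. In particular $K_{B'}\subset K_B$. Define the open sets $W_o=\Omega\setminus K_{B_0}$ and, for inner bars,
\[
W_B=\{(u,y)\in\Omega:|y-\lambda_B|<2R\,|x^{h(B)}|\}\setminus\bigcup_{B\perp B'}K_{B'}.
\]
On $W_B$ we have $x^{h(B)}\neq0$, and the same holds for the heights of the bars below $B$. By \eqref{nested}, no root of $f$ meets any of these sets, and two of them meet only if their indices are adjacent. In that case
\[
W_B\cap W_{B^-}=\{R<|z_B|<2R\},\qquad\text{where }z_B=(y-\lambda_B)/x^{h(B)}.
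\]
They cover $\Omega\setminus f^{-1}(0)$. Indeed, a point of this set outside $W_o$ lies in some $K_B$ but in no $K_{B'}$ with $B\perp B'$. Since $f\neq0$ at the point, $B$ is inner and $x^{h(B)}\neq0$ there. So the point lies in $W_B$.

The group $G$ permutes the sets $W_B$, and distinct conjugate bars give disjoint sets. Thus $U$ is covered by $W_o/G$ and the sets $W_B/G_B$, $B\in\cB$. The only nonempty intersections are the sets $(W_B\cap W_{B^-})/G_B$.

\smallskip\noindent{\em The pieces of the cover.} For each $B\perp_cB'$, push the points of $W_B$ with $|z_B-c|\leq\rho$ to the circle $|z_B-c|=\rho$ along the half-lines issuing from $y=\lambda_{B'}(u)$. This is a $G_B$-equivariant deformation retraction of $W_B$ onto the product
\[
\{u:|u_i|<\varepsilon,\ u_i\neq0\text{ for }i\in I_B\}\times\{z_B:|z_B|<2R,\ |z_B-c|\geq\rho\text{ for }c\in C_B\}.
\]
The first factor is equivariantly homotopy equivalent to $(S^1)^{I_B}$, through $u\mapsto(u_i/|u_i|)_{i\in I_B}$, and $(S^1)^{I_B}/G_B=T_B$. Putting $w=(y-\lambda_B)/|x^{h(B)}|$ after the retraction, we obtain a homotopy equivalence $W_B/G_B\to V_B$. Similarly, the coordinate $\omega=(y-\lambda_B)/|y-\lambda_B|$ gives homotopy equivalences $(W_B\cap W_{B^-})/G_B\to S_B$ and, with $B=B_0$, $W_o/G\to V_o$.

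Under these equivalences the inclusion of $W_B\cap W_{B^-}$ in $W_B$ becomes, up to homotopy, the inclusion $S_B\subset V_B$. Now let $B^-\perp_cB$. A point of $W_B\cap W_{B^-}$ with coordinate $\omega$ is retracted in $W_{B^-}$ to the point $w=cx^{h(B^-)}+\rho\omega'$ of $V_{B^-}$. By \eqref{nested} the angle between $\omega$ and $\omega'$ is less than $\pi/2$. Hence the second inclusion becomes, up to homotopy, the projection $S_B\to S_{B^-,B}$. For $B=B_0$ this is immediate.

A space with an open cover without triple intersections is homotopy equivalent to the union of its pieces joined by cylinders on the intersections \cite[Section 4.G]{Hatcher}. The homotopy type of this union depends only on the homotopy classes of the attaching maps. Therefore $U\simeq\cU$. By \eqref{initial} and \eqref{product}, $f$ is homotopic to $\phi_B$ on the retract of $W_B$. On $W_o$ it is homotopic to $\omega^n$. So its class is $\theta$.
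\end{proof}

\begin{Remark}
A unit has a logarithm near the origin, so multiplying $f$ by it changes neither $U$ nor the class of $f$. Hence all our results hold for quasi-ordinary power series, that is, for products of a unit and a quasi-ordinary polynomial.
\end{Remark}

\section{Cohomology of the blocks}
\label{s-blocks}

Fix $\zeta\in\bC^*$. Let $Y$ be $\cU$, a block (possibly $V_o$) or an end. We denote by $\widetilde Y$ the infinite cyclic covering defined by $\theta$, which may be disconnected, and by $\psi$ the generator of its deck group. Cohomology has complex coefficients unless otherwise stated, and the subscript $\zeta$ denotes the generalized eigenspace of $\psi$. The cochains of $\widetilde Y$ on which $\psi$ acts by $\zeta$ compute the cohomology of $Y$ with coefficients in a rank one local system $\cL$. This system is trivial along a loop $\gamma$ if and only if $\zeta^{\theta(\gamma)}=1$. There is a Wang exact sequence
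\begin{equation}\label{wang}
\cdots\to H^k(Y,\cL)\to H^k(\widetilde Y)\xrightarrow{\psi-\zeta}H^k(\widetilde Y)\to H^{k+1}(Y,\cL)\to\cdots
\end{equation}
For a graded vector space $H$ we put $P(H)=\sum_k(\dim H^k)\,t^k$.

\begin{Lemma}\label{periodic}
Let $Y$ be a block or an end. Then $\psi$ has finite order on $H^*(\widetilde Y)$, the pull-back induces an isomorphism
\[
H^*(Y,\cL)\big/\theta\wedge H^*(Y,\cL)\longrightarrow H^*(\widetilde Y)_\zeta,
\]
and $P(H^*(Y,\cL))=(1+t)P(H^*(\widetilde Y)_\zeta)$.
\end{Lemma}

\begin{proof}
The class $\theta$ is represented by a function $\phi$ which is homogeneous of some degree $D\geq1$ under a circle action on $Y$. For $V_B$ use \eqref{product} and a suitable one-parameter subgroup of $T_B^+$. For $V_o$ and for the ends rotate $\omega$. Put $Y_0=\{\arg\phi=0\}$. Then $Y=(Y_0\times S^1)/\mu_D$ and $\widetilde Y=Y_0\times\bR$, and $\psi$ acts on $Y_0$ as a generator of $\mu_D$. By the K\"unneth formula $H^*(Y,\cL)=H^*(Y_0)_\zeta\otimes\bigwedge(\bC\theta)$, and the pull-back sets $\theta=0$.
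\end{proof}

\noindent Consider the exterior algebras
\[
\Lambda_B=\bigwedge\bC^{I_B},\qquad\widehat\Lambda_B=\bigwedge\bigl(\bC^{I_B}\oplus\bC\tau\bigr).
\]
A vector $v$ stands for the class of $\frac1{2\pi i}d\log x^v$, and $\tau$ for the class of $\frac1{2\pi i}d\log\omega$. In particular $\Lambda_o=\bC$. For $\xi,\xi'\in\Lambda_B$ put $\partial(\xi+\tau\wedge\xi')=\xi'$. Recall that for a nonzero vector $v$ we have $v\wedge\eta=0$ if and only if $\eta$ is a multiple of $v$.

\begin{Definition}
A bar $A$, and any end associated with it, is {\em active} if $\zeta^{\delta(A)}=1$. An inner bar is {\em resonant} if it is active and so are all its postbars. For an inner bar $B$ we put
\[
\beta(B)=\begin{cases}
0&\text{if }\zeta^{D(B)}\neq1,\\
k(B)-1&\text{if }0\notin C_B\text{ and }\zeta^{\dv(q(B),M_B)}=1,\\
k(B)&\text{otherwise.}
\end{cases}
\]
\end{Definition}

\noindent The first two cases are disjoint, because $\dv(q(B),M_B)$ divides $D(B)$.

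\begin{Lemma}\label{ends}
Let $Y$ be the end of $V_B$ associated with a bar $A$. If $A$ is not active then $H^*(Y,\cL)=0$. If it is active, a trivialization of $\cL$ identifies $H^*(Y,\cL)$ with $\widehat\Lambda_B$ and $H^*(\widetilde Y)_\zeta$ with $\Lambda_B$. The pull-back is the algebra map which fixes $\Lambda_B$ and sends $\tau-h(B)$ to $-q(B)/m(A)$.
\end{Lemma}

\begin{proof}
The space $Y$ is a torus. On it $\theta=r(A)+m(A)\tau$, and this class has divisibility $\delta(A)$ in $H^1(Y,\bZ)$. So $\cL$ is trivial exactly when $A$ is active, and a nontrivial rank one local system on a torus has no cohomology. By \eqref{qr} we have $\theta=q(B)+m(A)(\tau-h(B))$. Now apply Lemma \ref{periodic}.
\end{proof}

\noindent In the same way the two cohomologies of $V_o$ are $\widehat\Lambda_o$ and $\Lambda_o$ if $B_0$ is active, and vanish otherwise. For an active $B\in\cB$ the projection $S_B\to S_{B^-,B}$ induces the inclusions $\widehat\Lambda_{B^-}\subset\widehat\Lambda_B$ and $\Lambda_{B^-}\subset\Lambda_B$.

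\begin{Definition}\label{balanced}
Let $(\eta_A)$ be a family of elements of $\Lambda_B$ indexed by the active ends of $V_B$. It is {\em balanced at $B$} if the following holds.
\begin{enumerate}
\item[(a)] When $B$ is not resonant: $q(B)\wedge\eta_A=0$ for every active end $A$.
\item[(b)] When $B$ is resonant: $q(B)\wedge(\eta_{B'}-\eta_B)=0$ for every postbar $B'$, and
\[
m(B)\eta_B=\sum_{B\perp B'}m(B')\eta_{B'}.
\]
\end{enumerate}
A family of elements of $\widehat\Lambda_B$ is {\em balanced at $B$} if it satisfies the same conditions with $q(B)$ replaced by $\tau-h(B)$ and with the last equation replaced by $\partial\eta_B=\sum_{B\perp B'}\partial\eta_{B'}$. The sums run over all postbars, and conjugate postbars have the same $\eta_{B'}$.
\end{Definition}

\begin{Proposition}\label{block}
Let $B$ be an inner bar and let $v$ be the number of active ends of $V_B$. Put $\sigma=1$ if $B$ is resonant and $\sigma=0$ otherwise. Then
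\[
P\bigl(H^*(\widetilde V_B)_\zeta\bigr)=(1+t)^{d_B-1}\bigl(\sigma+(\beta(B)+\sigma)t\bigr).
\]
The restriction map from $H^*(\widetilde V_B)_\zeta$ to the active ends has a kernel with Poincar\'e polynomial $(\beta(B)-v+2\sigma)\,t\,(1+t)^{d_B-1}$. Its image consists of the balanced families of elements of $\Lambda_B$. The same holds for $H^*(V_B,\cL)$, with both polynomials multiplied by $1+t$ and with $\widehat\Lambda_B$ in place of $\Lambda_B$.

In the resonant case $\cL$ is trivial on $V_B$, and the trivializations on the ends are understood to come from one on $V_B$.
\end{Proposition}

\begin{proof}
We drop $B$ from $h$, $q$, $\beta$ and $\Lambda$, and we write $\mu=\mu_{n(B)}$ and $\Sigma=\bC\setminus C_B$. By \eqref{product}, $H^*(V_B,\cL)$ is the $\mu$-invariant part of $H^*(T_B^+\times\Sigma,\cL)$. If $\zeta^{D(B)}\neq1$ then $\cL$ is nontrivial on $T_B^+$, so this cohomology vanishes. By \eqref{divides} no end is active, and we are done.

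Assume that $\zeta^{D(B)}=1$. Then $\cL$ comes from a $\mu$-equivariant local system $\cN$ on $\Sigma$. As $\mu$ acts trivially on $H^*(T_B^+)=\Lambda$, we get
\[
H^*(V_B,\cL)=\Lambda\otimes(N^0\oplus N^1),\qquad N^i=H^i(\Sigma,\cN)^\mu.
\]
The spaces $N^i$ are the cohomology of a constructible sheaf on $\Sigma/\mu$. It has rank one on the complement of the origin, which has Euler characteristic $-k(B)$. If $0\notin C_B$, its stalk at the origin is the space of sections of $\cL$ on the torus $w=0$, which is $T_B$. This stalk is nonzero exactly when $\zeta^{\dv(q,M_B)}=1$. Hence $\dim N^1-\dim N^0=\beta$.

The fundamental group of $V_B$ is generated by that of $S_B$ and by small loops around the points $w=cx^h$. On such a loop $\theta$ takes the value $m(B')$, where $B\perp_cB'$, and $\delta(B')$ divides $m(B')$. So $\cL$ is trivial on $V_B$ exactly when $B$ is resonant, that is, $\dim N^0=\sigma$. With Lemma \ref{periodic} this gives the Poincar\'e polynomials of both cohomologies.

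The preimage of an end in $T_B^+\times\Sigma$ is the product of $T_B^+$ with a union of circles, on which the angular coordinate is $\omega x^{-h}$. Thus, on an active end, the restriction is $\Lambda$-linear and sends $N^1$ into $\bC\,(\tau-h)$.

Suppose that $B$ is not resonant. Replace $\Sigma$ by its compact core, bounded by these circles. The cokernel of the restriction $N^1\to\bC^v$ embeds in
\[
H^2(\Sigma,\partial\Sigma;\cN)^\mu=H_0(\Sigma,\cN)^\mu,
\]
which vanishes because $\cL$ is not trivial. So $N^1\to\bC^v$ is onto, with kernel of dimension $\beta-v$. The assertions on $H^*(V_B,\cL)$ follow. The class $\theta$ acts on $\Lambda\otimes N^1$ as multiplication by $q$, so $H^*(\widetilde V_B)_\zeta=(\Lambda/q\wedge\Lambda)\otimes N^1$. By Lemma \ref{ends}, its restriction map is the tensor product of the isomorphism $\Lambda/q\wedge\Lambda\to q\wedge\Lambda$ with a surjection $N^1\to\bC^v$. This settles the nonresonant case.

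Suppose that $B$ is resonant. Then $\dim N^1=\nu(B)$, so $\beta=\nu(B)-1$, while $v=\nu(B)+1$. We must therefore show that the restrictions are injective. A class of $H^*(V_B,\cL)$ is uniquely of the form
\[
\xi+\frac1{2\pi i}\sum_{B\perp_cB'}d\log(z-c)\wedge\xi_{B'},
\]
where $\xi,\xi_{B'}\in\Lambda$ and conjugate postbars have the same $\xi_{B'}$. Its restrictions are
\[
\eta_{B'}=\xi+(\tau-h)\wedge\xi_{B'},\qquad\eta_B=\xi+(\tau-h)\wedge\sum_{B\perp B'}\xi_{B'}.
\]
They determine the class, and they run over all balanced families in $\widehat\Lambda_B$. On the coverings they become
\[
\eta_{B'}=\xi-\frac{q\wedge\xi_{B'}}{m(B')},\qquad\eta_B=\xi-\frac{q\wedge\sum\xi_{B'}}{m(B)}.
\]
These families are balanced. Every balanced family in $\Lambda$ arises in this way: take $\xi=\eta_B$ and solve $q\wedge\xi_{B'}=m(B')(\eta_B-\eta_{B'})$. The balanced families have Poincar\'e polynomial $(1+t)^{d_B}+(\nu(B)-1)t(1+t)^{d_B-1}$. This equals $P(H^*(\widetilde V_B)_\zeta)$, so the restriction is injective here too.
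\end{proof}

\section{Betti numbers and Jordan form of the monodromy}
\label{s-monodromy}

Put $P_\zeta(t)=P(H^*(F)_\zeta)$. Let $J_\zeta(t)$ be the polynomial whose $k$th coefficient is the number of Jordan blocks of the monodromy on $H^k(F)$ with eigenvalue $\zeta$. By Theorem \ref{model} and the Mayer-Vietoris sequence there are $\psi$-equivariant exact sequences
\begin{equation}\label{MV}
0\to\mathrm{coker}\,\Phi^{k-1}\to H^k(F)_\zeta\to\ker\Phi^k\to0,
\end{equation}
where
\[
\Phi:H^*(\widetilde V_o)_\zeta\oplus\bigoplus_{B\in\cB}H^*(\widetilde V_B)_\zeta\longrightarrow\bigoplus_{B\in\cB}H^*(\widetilde S_B)_\zeta
\]
takes on each cylinder the difference of the two pull-backs.

\begin{Theorem}\label{one}
Let $f$ be a quasi-ordinary polynomial. In every degree, the Jordan blocks of the monodromy have size at most two. Those with eigenvalue $1$ have size one, and
\[
P_1(t)=1+t\sum_{B\in\cB}(\nu(B)-1)(1+t)^{d_B-1}.
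\]
\end{Theorem}

\begin{proof}
By Lemma \ref{periodic}, $\psi$ is semisimple on the outer terms of \eqref{MV}. This gives the first claim.

For $\zeta=1$ every inner bar is resonant and $\beta(B)=\nu(B)-1$. Constant families are balanced, so each restriction $H^*(\widetilde V_B)_1\to H^*(\widetilde S_B)_1$ is onto. Choosing classes on the blocks successively from $o$ upwards, we see that $\Phi$ is onto. Hence $H^*(F)_1=\ker\Phi$. It is semisimple, and its Poincar\'e polynomial is
\[
1+\sum_{B\in\cB}\Bigl((1+t)^{d_B-1}(1+\nu(B)t)-(1+t)^{d_B}\Bigr).
\]
This is the stated formula.
\end{proof}

\noindent Now let $\zeta\neq1$, so that no leaf is active. Let $Z_\zeta$ be the graded vector space of families $(\eta_B)$, indexed by the active bars $B\in\cB$, such that $\eta_B\in\Lambda_{B^-}$ and the family is balanced at every bar of $\cB$. Define $\widehat Z_\zeta$ in the same way with $\eta_B\in\widehat\Lambda_{B^-}$. Both are solution spaces of finite linear systems, whose coefficients are read from the Eggers tree by Definition \ref{balanced}. Put
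\[
E_\zeta(t)=t\Bigl(\sum_{B}\beta(B)(1+t)^{d_B-1}+\sum_{B\text{ resonant}}(1+t)^{d_B}-\sum_{B\text{ active}}(1+t)^{d_{B^-}}\Bigr),
\]
where all three sums are over bars of $\cB$.

\begin{Theorem}\label{main}
Let $f$ be a quasi-ordinary polynomial and let $\zeta\neq1$. Then
\[
P_\zeta(t)=E_\zeta(t)+(1+t)P(Z_\zeta),\qquad J_\zeta(t)=E_\zeta(t)+P(\widehat Z_\zeta).
\]
In particular, the number of Jordan blocks of size two with eigenvalue $\zeta$ on $H^k(F)$ is the coefficient of $t^k$ in $(1+t)P(Z_\zeta)-P(\widehat Z_\zeta)$.
\end{Theorem}

\begin{proof}
The system $\cL$ is trivial on the resonant blocks, on the cylinders of the active bars, and on $V_o$ if $B_0$ is active. These pieces are glued along a forest, so we can choose compatible trivializations on them. By \eqref{MV},
\begin{equation}\label{count}
P_\zeta=(1+t)P(\ker\Phi)-tP(\text{source of }\Phi)+tP(\text{target of }\Phi).
\end{equation}
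An element of $\ker\Phi$ has a well-defined restriction $\eta_B$ to the cylinder of each active bar $B$. It lies in $\Lambda_{B^-}$, since it is pulled back from $S_{B^-,B}$. By Proposition \ref{block} this defines a surjection $\ker\Phi\to Z_\zeta$. Its kernel is the direct sum of the kernels described in that proposition.

Let $v_B$ and $\sigma_B$ be the numbers $v$ and $\sigma$ of the bar $B$. The contribution of $V_B$ to the first two terms of \eqref{count} is
\begin{multline*}
t(1+t)^{d_B-1}\Bigl((\beta(B)-v_B+2\sigma_B)(1+t)-\sigma_B-(\beta(B)+\sigma_B)t\Bigr)\\
=t\beta(B)(1+t)^{d_B-1}+t(\sigma_B-v_B)(1+t)^{d_B}.
\end{multline*}
The block $V_o$ contributes $-t$ if $B_0$ is active. Each active bar $B$ contributes $t(1+t)^{d_B}$ to the last term of \eqref{count}. It is also counted once in $v_B$, which cancels this contribution, and once in $v_{B^-}$, or in the term of $V_o$ if $B=B_0$. The total is $E_\zeta$, and the first formula follows.

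The same count applies to the Mayer-Vietoris sequence of $H^*(\cU,\cL)$. There $Z_\zeta$ is replaced by $\widehat Z_\zeta$, and all the other terms are multiplied by $1+t$. So
\[
P(H^*(\cU,\cL))=(1+t)\bigl(E_\zeta+P(\widehat Z_\zeta)\bigr).
\]
By \eqref{wang} the left side is $(1+t)J_\zeta$. Finally, by Theorem \ref{one} the blocks of size two are counted by $P_\zeta-J_\zeta$.
\end{proof}

\begin{Corollary}\label{nonresonant}
Assume that $\zeta\neq1$ and that no bar is resonant. Consider the active bars $B\in\cB$ with $I_B=I_{B^-}$. Let $\cB'$ be the set of those for which $q(B)$ is proportional to $q(B^-)$, and let $\cB''$ be the set of the others. Then
\[
P_\zeta(t)=E_\zeta(t)+\sum_{B\in\cB'}t(1+t)^{d_B}+\sum_{B\in\cB''}t^2(1+t)^{d_B-1},
\]
and $H^k(F)_\zeta$ has $\sum_{B\in\cB'}\binom{d_B-1}{k-1}$ Jordan blocks of size two.
\end{Corollary}

\begin{proof}
The conditions on the different $\eta_B$ are now independent. If $I_B\neq I_{B^-}$, then $q(B)$ and $\tau-h(B)$ involve a variable that does not occur in $\widehat\Lambda_{B^-}$, which forces $\eta_B=0$. Otherwise, in $Z_\zeta$ the element $\eta_B$ is any common multiple of $q(B)$ and $q(B^-)$. This gives $t(1+t)^{d_B-1}$ or $t^2(1+t)^{d_B-2}$, according as $B\in\cB'$ or $B\in\cB''$. In $\widehat Z_\zeta$ it is any common multiple of the independent vectors $\tau-h(B)$ and $\tau-h(B^-)$, which gives $t^2(1+t)^{d_B-1}$.
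\end{proof}

\begin{Example}\label{torsion}
{\rm Let $p\geq5$ be a prime and let
\[
f=(y-x_1^2x_2^2)(y^2-x_1^{2p+4}x_2^4).
\]
There are two inner bars $B_0\perp_0B_1$, of heights $(2,2)$ and $(p+2,2)$. We have $q(B_0)=(6,6)$ and $q(B_1)=(2p+6,6)$, so $D(B_0)=6$ and $D(B_1)=2$. Moreover $\delta(B_0)=3$ and $\delta(B_1)=2$. Hence all eigenvalues are sixth roots of unity. According as $\zeta$ has order $1$, $2$, $3$ or $6$, the polynomial $P_\zeta$ equals
\[
1+2t+2t^2,\qquad t+t^2,\qquad t^2,\qquad t+t^2.
\]
Thus $b_1(F)=5$ and $b_2(F)=7$.

We claim that $H_1(F,\bZ)$ has $p$-torsion. Take $\zeta=-1$ and coefficients in $\bF_p$. Both blocks are products, so the computation of $H^*(V_{B_i},\cL)$ in Proposition \ref{block} remains valid. Only $B_1$ is active, and $H^*(V_{B_i},\cL)$ restricts isomorphically onto the ideal generated by $\tau-h(B_i)$ in $H^*(S_{B_1},\bF_p)$. The two heights are congruent modulo $p$. So the Mayer-Vietoris map has a one-dimensional cokernel in degree $0$ and a one-dimensional kernel in degree $1$, and $\dim H^1(\cU,\cL)=2$. By \eqref{wang}, the eigenvalue $-1$ has multiplicity at least two on $H^1(F,\bF_p)$. It has multiplicity one on $H^1(F,\bZ)\otimes\bF_p$, because the sixth roots of unity remain distinct in characteristic $p$. These two spaces therefore differ, which proves the claim.}
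\end{Example}

\section{Irreducible case}
\label{s-irreducible}

Assume that $f$ is irreducible. Then $G$ is transitive on the roots, so all the postbars of an inner bar are conjugate. By Lemma \ref{lattices}, each $C_B$ is a single orbit which does not contain $0$. Thus $\cB$ is a chain, which we now write as $B_1\perp\cdots\perp B_s$, with $B_1$ the lowest bar. Its heights $h_1<\cdots<h_s$ are the {\em characteristic exponents} of $f$. Put
\[
M_0=\bZ^d,\quad M_j=M_{j-1}+\bZ h_j,\quad n_j=[M_j:M_{j-1}],\quad e_j=n_{j+1}\cdots n_s,
\]
and let $d_j$ be the number of nonzero coordinates of $h_j$. Then $M_{B_j}=M_{j-1}$, $n(B_j)=n_j\geq2$ and $m(B_j)=e_{j-1}$. By \eqref{qr} we have $q(B_j)=e_{j-1}\gamma_j$, where
\[
\gamma_1=h_1,\qquad\gamma_{j+1}=n_j\gamma_j+h_{j+1}-h_j.
\]
By induction $\gamma_j-h_j\in M_{j-1}$, so $\gamma_j$ has order $n_j$ modulo $M_{j-1}$. Hence
\[
a_j=\dv(n_j\gamma_j,M_{j-1})
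\]
is coprime to $n_j$. It is denoted by $r_j$ in \cite{GP-GV}. If $\epsilon_j$ is the primitive vector $n_j\gamma_j/a_j$ of $M_{j-1}$, then $M_j=M_{j-1}+\bZ\epsilon_j/n_j$. Therefore
\begin{equation}\label{numbers}
\delta(B_j)=e_{j-1},\qquad D(B_j)=e_{j-1}a_j,\qquad\dv(q(B_j),M_{j-1})=e_ja_j.
\end{equation}

\begin{Theorem}\label{finite}
Let $f$ be an irreducible quasi-ordinary polynomial. The monodromy has finite order on $H^*(F)$, and this order divides $\mathrm{lcm}(e_0a_1,\dots,e_{s-1}a_s)$. For $k\geq2$ its characteristic polynomial on $H^k(F)$ is
\[
\prod_{j=1}^s\left(\frac{X^{e_{j-1}a_j}-1}{X^{e_ja_j}-1}\right)^{\binom{d_j-1}{k-1}}.
\]
For $k=1$ it is the same expression multiplied by $(X-1)/(X^n-1)$.
\end{Theorem}

\begin{proof}
Theorem \ref{one} gives $P_1=1$. Let $\zeta\neq1$. If $\zeta^n\neq1$ then no bar is active, and $Z_\zeta=0$. Otherwise let $i$ be the largest index with $\zeta^{e_{i-1}}=1$. The active bars are $B_1,\dots,B_i$, and all of them except $B_i$ are resonant. For a family in $Z_\zeta$, condition (b) of Definition \ref{balanced} gives $\eta_{B_i}=\cdots=\eta_{B_1}\in\Lambda_o=\bC$. Condition (a) at $B_i$ shows that this constant is zero. So $Z_\zeta=0$ in all cases.

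By Theorem \ref{main} we have, coefficientwise, $P_\zeta=E_\zeta\leq J_\zeta\leq P_\zeta$. Hence all Jordan blocks have size one. The last two sums in $E_\zeta$ telescope, so
\[
P_\zeta=t\sum_{j=1}^s\beta(B_j)(1+t)^{d_j-1}-\begin{cases}t&\text{if }\zeta^n=1,\\0&\text{otherwise.}\end{cases}
\]
By \eqref{numbers}, $\beta(B_j)$ is the multiplicity of $\zeta$ as a root of $(X^{e_{j-1}a_j}-1)/(X^{e_ja_j}-1)$. The theorem follows.
\end{proof}

\subsection{Homotopy type}

Let $\cU_j$ be the union of $V_o,V_{B_1},\dots,V_{B_j}$ and the cylinders between them. On each of these blocks $\theta$ is divisible by $e_j$, so $\theta=e_j\theta_j$ on $\cU_j$ for a unique class $\theta_j$. Let $F_j$ be the infinite cyclic covering of $\cU_j$ defined by $\theta_j$. Thus $F_0$ is contractible and $F_s\simeq F$.

Write $T_{B_j}=S^1\times T_j$, where the coordinate on the circle is $\xi=x^{\epsilon_j}$ and $T_j$ is a torus of dimension $d_j-1$. For a suitable constant multiple $v$ of $x^{\gamma_j-h_j}w$, the function $\phi_{B_j}$ is a constant multiple of $g^{e_j}$, where $g=v^{n_j}-\xi^{a_j}$. So
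\[
V_{B_j}=\{(\xi,v)\in S^1\times\bC:g\neq0\}\times T_j,
\]
and $\theta_j$ is the class of $g$. Since $g$ is weighted homogeneous, the covering of this block is $\Sigma_j\times T_j\times\bR$, where $\Sigma_j$ is the surface on which $g$ is real and positive.

The map $(\xi,g):\Sigma_j\to S^1\times(0,\infty)$ is a cyclic covering of degree $n_j$. It is totally ramified over the $a_j$ points where $g=1$ and $\xi^{a_j}=-1$, and it is unramified elsewhere. So $\Sigma_j$ is connected. A large level of $g$ consists of $n_j$ circles, which we call {\em lower}; they correspond to the lower end of the block. A small level is a single circle, because $\gcd(a_j,n_j)=1$. We call it the {\em upper} circle; it corresponds to the upper end. Let
\[
\ell_j:(\text{upper circle})\times T_j\longrightarrow F_j
\]
be the inclusion, and let $\ell_0$ be the inclusion of a point in $F_0$.

On $\cU_{j-1}$ we have $\theta_j=n_j\theta_{j-1}$. Hence $F_j$ is, up to homotopy, the union of $\Sigma_j\times T_j$ and $n_j$ disjoint copies of $F_{j-1}$. The product of each lower circle with $T_j$ is attached to its own copy, by a map that factors through $\ell_{j-1}$ up to homotopy. In particular $F_j$ is connected.

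\begin{Lemma}\label{stars}
Let $Y_j$ be the disjoint union of $a_j$ copies of $T_j$. Then $F_j$ is homotopy equivalent to the space obtained by joining $Y_j$ to each of $n_j$ disjoint copies of $F_{j-1}$ with a cylinder $Y_j\times[0,1]$. Each cylinder is attached to $Y_j$ by the identity, and to its copy of $F_{j-1}$ by a map which factors through $\ell_{j-1}$.
\end{Lemma}

\begin{proof}
The annulus $S^1\times(0,\infty)$ deformation retracts onto the union of a large level of $g$ and the $a_j$ vertical segments joining it to the branch points. This retraction lifts to $\Sigma_j$. The preimage of each segment is a star with $n_j$ legs, one ending on each lower circle. Now take the product with $T_j$.
\end{proof}

\noindent We denote by $SX$ the suspension of a space $X$ and by $\Omega SX$ its loop space.

\begin{Lemma}\label{longitude}
The composition of $\ell_j$ with the canonical map $F_j\to\Omega SF_j$ is null-homotopic. If $a_1=\cdots=a_j=1$ then $\ell_j$ itself is null-homotopic.
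\end{Lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. The map $\Sigma_j\times T_j\to F_j\to\Omega SF_j$ defines a map
\[
\Sigma_j\longrightarrow\mathrm{Map}(T_j,\Omega SF_j).
\]
By the induction hypothesis, its image lies in the component of the constant maps and it sends every lower circle to a null-homotopic loop. The target is a loop space, so this component has abelian fundamental group. In $\Sigma_j$ the upper circle is homologous to the sum of the lower circles, suitably oriented. Hence it is also sent to a null-homotopic loop in the component of the constant maps. This proves the first claim.

If $a_j=1$ then $\Sigma_j$ has Euler characteristic $1-n_j$ and has $n_j+1$ ends, so it is planar. Its fundamental group is then normally generated by the lower circles. The same argument now applies to $\Sigma_j\to\mathrm{Map}(T_j,F_j)$, with no need for commutativity.
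\end{proof}

\begin{Theorem}\label{bouquet}
Let $f$ be an irreducible quasi-ordinary polynomial with Milnor fibre $F$.
\begin{enumerate}
\item The suspension $SF$ is homotopy equivalent to a bouquet of spheres. In particular $H_*(F,\bZ)$ is free, and the monodromy has finite order on it.
\item The Betti numbers of $F$ are given by
\[
\sum_kb_k(F)\,t^k=1+t\sum_{j=1}^se_j(n_j-1)\bigl(a_j(1+t)^{d_j-1}-1\bigr).
\]
\item $F$ is simply connected if and only if $a_1=\cdots=a_s=1$. In this case $F$ is itself homotopy equivalent to a bouquet of spheres.
\end{enumerate}
\end{Theorem}

\begin{proof}
We replace $F_j$ by the space of Lemma \ref{stars}. Collapsing each copy of $F_{j-1}$ to a point gives a map from $F_j$ to the join $X_j$ of $Y_j$ with $n_j$ points, and a long exact sequence
\begin{equation}\label{join}
\cdots\to\widetilde H_k(F_{j-1},\bZ)^{n_j}\to\widetilde H_k(F_j,\bZ)\to\widetilde H_k(X_j,\bZ)\to\cdots
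\end{equation}
The join $X_j$ is homotopy equivalent to a bouquet of $n_j-1$ copies of $SY_j$. The suspension of a torus is a bouquet of spheres, hence so is $X_j$. Its reduced Poincar\'e polynomial is $t(n_j-1)\bigl(a_j(1+t)^{d_j-1}-1\bigr)$.

Consider the $i$th copy of $F_{j-1}$ and its canonical map to $\Omega SF_{j-1}$. By Lemma \ref{longitude}, the composition with the attaching map of the $i$th cylinder is null-homotopic. So the canonical map extends to $F_j$: use a null-homotopy on the $i$th cylinder and the constant map on the rest. Its adjoint is a map $SF_j\to SF_{j-1}$ which is the identity on the homology of the $i$th copy and zero on that of the other copies. These $n_j$ maps split \eqref{join}. Adding them and the map $SF_j\to SX_j$ by means of the suspension coordinate, we obtain a map
\[
SF_j\longrightarrow SX_j\vee\bigvee_{i=1}^{n_j}SF_{j-1}
\]
which is an isomorphism on integral homology. Both spaces are simply connected, so it is a homotopy equivalence. By induction, $SF$ is a bouquet of $e_j$ copies of $SX_j$ for $j=1,\dots,s$. Together with Theorem \ref{finite}, this proves the first two statements.

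If some $a_j>1$ then $b_1(F)>0$. If all $a_j=1$, then by Lemma \ref{longitude} the attaching maps themselves are null-homotopic. Hence $F_j\simeq X_j\vee\bigvee_{i=1}^{n_j}F_{j-1}$, and $F$ is a bouquet of spheres of dimension at least two.
\end{proof}

\begin{Remark}
By \eqref{numbers} the second statement can be written as
\[
\sum_kb_k(F)\,t^k=1-(n-1)t+t\sum_{j=1}^s(n_j-1)\,\dv(q(B_j),M_{j-1})\,(1+t)^{d_j-1}.
\]
The sum has one term for each factor in the decomposition of the polar $\partial f/\partial y$ given in \cite{GB-GP,GB-G}. For $d=1$ it equals the intersection multiplicity $(f,\partial f/\partial y)_0$, and we recover Teissier's formula $\mu=(f,\partial f/\partial y)_0-n+1$ from \cite{Teissier}. At $t=-1$ all the terms with $d_j>1$ vanish. This is the cancellation behind the zeta function formula of \cite{MN}.
\end{Remark}

\begin{Example}\label{genus}
{\rm Let
\[
f=(y^2-x_1^3x_2^3-x_1^4x_2^3)^2-4x_1^7x_2^6,
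\]
whose roots are $\pm x_1^{3/2}x_2^{3/2}\pm x_1^2x_2^{3/2}$. Here $h_1=(\frac32,\frac32)$, $h_2=(2,\frac32)$ and $n_1=n_2=2$. Since $2\gamma_1=(3,3)$ and $2\gamma_2=(7,6)$, we get $a_1=3$ and $a_2=1$. Hence $H_1(F,\bZ)=\bZ^4$ and $H_2(F,\bZ)=\bZ^7$. The characteristic polynomials of the monodromy are $X^4-X^2+1$ and $(X^6+1)(X+1)$ respectively.

We compute $\pi_1(F)$. Capping the lower circles of $\Sigma_1$ gives a surface of genus one with one end. So $\pi_1(F_1)$ is free of rank two. The map $\ell_1$ kills $\pi_1(T_1)$ and sends the upper circle to the commutator of two free generators. By Lemma \ref{stars}, $F$ consists of two copies of $F_1$ joined by a cylinder on the circle $T_2$.

The class of $T_2$ generates the annihilator of $(7,6)$ in
\[
\Hom(M_1,\bZ)=\{(i,j)\in\bZ^2:i+j\text{ is even}\},
\]
so it is $\pm(12,-14)$. The source of $\ell_1$ projects by a homotopy equivalence onto $T_{B_1}^+=T_{B_2}$. The primitive character $x^{(1/2,1/2)}$ has degree $0$ on $T_1$, hence degree $\pm1$ on the upper circle. It also has degree $\pm1$ on $T_2$. Therefore each side of the cylinder is attached to the commutator or its inverse. By van Kampen's theorem, $\pi_1(F)$ is the fundamental group of the closed orientable surface of genus two. In particular $F$ is not a bouquet of spheres.

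Thus the suspension cannot be omitted from Theorem \ref{bouquet}. By Example \ref{torsion}, neither can the hypothesis of irreducibility.}
\end{Example}

\end{document}
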